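\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\V{\operatorname{Var}}
\def\G{\mathcal{G}}
\def\L{\mathcal{L}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\btheta{\boldsymbol{\theta}}
\newcommand{\tv}[1]{\left\| #1 \right\|_{TV}}

\begin{document}

\title{A short proof of the non-existence of consistent estimators in supercritical controlled branching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Braunsteins, Hautphenne and Kerlidis proved that two supercritical controlled branching processes with sufficiently close one-step means and variances cannot be told apart by a consistent estimator. We give a short, self-contained proof of their theorem under the original hypotheses. One elementary estimate for characteristic functions and one coupling cover all three of their scenarios: a known control function, an unknown control function, and observed progenitor numbers. The coupling also leads to a single short proof of their consistency theorems, with strong consistency for the estimators that they showed to be weakly consistent.
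\end{abstract}

\textit{Keywords:} controlled branching process, consistent estimation, coupling, characteristic function.

\smallskip

2020 MSC: 60J80, 62M05.

\section{Introduction}

Controlled branching processes model populations in which the number of individuals who reproduce is a random function of the population size. Formally, a \textit{controlled branching process} (CBP) \cite{yanev} started from $Z_0=z_0\geq1$ is given by
\[
Z_n=\sum_{j=1}^{\Phi_n}\xi_{n,j},\qquad \Phi_n:=\phi_n(Z_{n-1}),\qquad n\geq1.
\]
Here the $\xi_{n,j}$ are copies of an \textit{offspring variable} $\xi$, and the $\phi_n(z)$ are copies of $\phi(z)$, the \textit{control function} at $z$. All of these variables are independent and take values in $\N_0=\{0,1,\dots\}$. We call $\Phi_n$ the \textit{progenitor number}. The choice $\phi(z)=z$ gives the Bienaym\'e--Galton--Watson process (BGWP).

Let $\Pi$ be a class of CBPs, and let $\btheta\in\R^d$ be a function of the offspring and control distributions. An estimator $\hat\btheta_n$, computed from the first $n$ generations, is \textit{weakly consistent} (on the set of unbounded growth) if
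\begin{equation}\label{eq:weak}
\lim_{n\to\infty}\P\big(|\hat\btheta_n-\btheta|>\kappa,\ Z_k\to\infty\big)=0
\end{equation}
for every $\kappa>0$, every process in $\Pi$ and every $z_0\geq1$. It is \textit{strongly consistent} if, for every such process and $z_0$, $\hat\btheta_n\to\btheta$ almost surely on $\{Z_k\to\infty\}$. Braunsteins, Hautphenne and Kerlidis \cite{bhk} asked which parameters have consistent estimators in the following scenarios.
\begin{itemize}
\item \textbf{S1} (Section~\ref{sec:S1}): the law of the control function is given, and the data are the population sizes.
\item \textbf{S2} (Section~\ref{sec:S2}): the law of the control function is not given, and the data are the population sizes.
\item \textbf{S3} (Section~\ref{sec:S3}): the law of the control function is not given, and the data include the progenitor numbers.
\end{itemize}

For supercritical BGWPs, Lockhart \cite{lockhart} showed under mild conditions that only functions of the offspring mean and variance can have consistent estimators. Wei and Winnicki \cite{wei} obtained an analogue with immigration. Consistent estimators of the variance go back to Heyde \cite{heyde} and Dion \cite{dion}.

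The main result of \cite{bhk} carries Lockhart's theorem over to CBPs. It is Theorem~3.8 there for \textbf{S2}, with Theorems~3.4 and~3.12 as its versions for \textbf{S1} and \textbf{S3}. The proof, which builds on \cite{linking}, is the only one we know of. It bounds the total variation distance between one-step distributions using a limit theorem of Petrov \cite{petrov}, a discretised normal approximation from Stein's method \cite{chen}, a smoothing inequality \cite{mattner} and a comparison of normal laws \cite{devroye}. It then passes to whole trajectories through a recursion, and concludes with a growth theorem from \cite{gonzalez}.

We prove all three non-existence theorems without any of these results. The proof, given in full in Section~\ref{sec:proofs}, uses Taylor's formula, Fourier inversion, Chebyshev's inequality and maximal coupling. It has two steps.
\begin{itemize}
\item We compare two random sums directly through their characteristic functions (Lemma~\ref{lem:compare}). This one lemma applies to the next population size, to the offspring of a given number of progenitors, and to the control function.
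\item We couple the two processes so that they agree \textit{and} grow geometrically forever (Proposition~\ref{prop:couple}). A single union bound replaces both the recursion and the growth theorem.
\end{itemize}
The geometric growth also gives a common proof of the consistency results \cite[Theorems~3.5, 3.10 and~3.13]{bhk}, with almost sure convergence throughout.

The techniques are classical, and our contribution is the way they are combined. The plan of proving that the laws of two trajectories overlap comes from \cite{lockhart,bhk}. Splitting the inversion integral is the standard proof of the lattice local limit theorem \cite{gk}. Summing the resulting bound over a window is also standard; see Barbour, Kowalski and Nikeghbali \cite[Section~2]{bkn}. Couplings that fail with summable probabilities were used for size-dependent branching by Jagers \cite{jagers}. The estimators are those of \cite{bhk}, and their analysis through normalised residuals follows \cite{heyde,dion,bhk}.

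Section~2 motivates the argument. Section~3 states the two tools and then the theorems for \textbf{S1}--\textbf{S3}, and Section~4 comments on them. The non-existence results are proved in Section~\ref{sec:proofs} and the consistency results in Section~\ref{sec:consistency}.

\section{Motivation}

Consider this variant of an example in \cite{bhk}. In one process, $\phi(z)$ is Poisson with mean $z$ and $\xi$ is Poisson with mean $2$. In another, $\phi(z)$ is Poisson with mean $2z$ and $\P(\xi=k)=2^{-k-1}$ for $k\geq0$. The offspring means are $2$ and $1$, yet from size $z$ the next generation has mean $2z$ and variance $6z$ in both. By Theorem~\ref{thm:S2} below, no estimator based on population sizes is consistent for the offspring mean in a class containing both processes.

A crude comparison of the two transition laws is enough to see this. Along a trajectory that grows geometrically, $\sum_nZ_n^{-q}$ is finite for every $q>0$. It therefore suffices that the transition laws from $z$ differ by $O(z^{-q})$ for some $q>0$, however small. Once a sharp exponent is no longer the aim, a second-order Taylor expansion does the work of the normal approximation theorems.

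\section{Estimation for supercritical CBPs}

\subsection{A coupling framework for non-existence}\label{sec:frame}

Write $m:=\E\xi$, $\sigma^2:=\V(\xi)$, $\varepsilon(z):=\E\phi(z)$ and $\nu^2(z):=\V(\phi(z))$, all assumed finite, so that
\[
\E(Z_1\mid Z_0=z)=m\varepsilon(z),\qquad \V(Z_1\mid Z_0=z)=\sigma^2\varepsilon(z)+m^2\nu^2(z).
\]
As in \cite{bhk}, every CBP below is assumed to satisfy
\begin{equation}\label{eq:standing}
\sigma^2>0,\qquad \tau:=\liminf_{z\to\infty}\frac{m\varepsilon(z)}{z}>1,\qquad \varepsilon(z)=O(z),\qquad \nu^2(z)=O(z).
\end{equation}
In particular, $\varepsilon(z)\geq z/m$ for large $z$. Subscripts $Z$ and $X$ indicate the process to which a quantity belongs.

For laws $P$ and $Q$ on a countable set, the total variation distance is $\tv{P-Q}=\sum_k(P(k)-Q(k))^+$. There is a pair of variables with these laws that differ with probability exactly $\tv{P-Q}$, called a \textit{maximal coupling} \cite[Proposition~4.7]{levin}. We write $\L(S)$ for the law of $S$.

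The \textit{observation} in generation $n$ is either $Z_n$ or the pair $(\Phi_n,Z_n)$, according to the observation scheme. Given two CBPs $Z$ and $X$ and a fixed scheme, let $P_z$ and $Q_z$ be the laws of their first observations when they start from $z$.

\begin{proposition}\label{prop:couple}
Let $Z,X\in\Pi$ satisfy $\tv{P_z-Q_z}=O(z^{-q})$ for some $q\in(0,1]$, and let $1<s<\tau_Z$.
\begin{enumerate}
\item[(i)] Started from a common size $z_0$, the processes can be coupled so that, with probability $1-O(z_0^{-q})$, all their observations agree and $Z_n\geq sZ_{n-1}$ for all $n\geq1$.
\item[(ii)] If $\btheta_Z\neq\btheta_X$, then $\btheta$ has no weakly consistent estimator.
\end{enumerate}
\end{proposition}

In every scenario we check the hypothesis by comparing random sums of the following kind.

\begin{definition}\label{def:regular}
A family $\{S_z\}$ of $\N_0$-valued random variables is \textit{regular} if there are $c,C>0$ such that, for all large $z$,
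\[
S_z\stackrel{d}{=}\sum_{j=1}^{N}Y_j,\qquad N=\sum_{j=1}^{l}\chi_j\in\N_0,
\]
where the $Y_j$ and $\chi_j$ are mutually independent copies of non-negative variables $Y$ and $\chi$, and
\begin{enumerate}
\item[(R1)] $l\leq Cz$, \ $\E N\geq cz$, \ $\E\chi^3\leq C$ \ and \ $\E Y^3\leq C$;
\item[(R2)] $|\E e^{itY}|\leq e^{-ct^2}$ for $|t|\leq\pi$.
\end{enumerate}
The integer $l$ and the laws of $Y$ and $\chi$ may depend on $z$.
\end{definition}

\begin{lemma}\label{lem:compare}
Let $\{S_z\}$ and $\{\tilde S_z\}$ be regular. Suppose that, for some $r\in[0,1)$,
\[
|\E S_z-\E\tilde S_z|=O(z^{r/2})\qquad\text{and}\qquad|\V(S_z)-\V(\tilde S_z)|=O(z^r).
\]
Then $\|\L(S_z)-\L(\tilde S_z)\|_{TV}=O(z^{-(1-r)/7})$.
\end{lemma}

We also fix common notation for the estimators. Given non-negative sequences $(A_k,B_k)_{k\geq1}$, let $I_n:=\{k\leq n:A_k>0\}$ and
\begin{equation}\label{eq:estimators}
\tilde\mu_n:=\frac{B_n}{A_n},\qquad
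\hat\mu_n:=\frac1{|I_n|}\sum_{k\in I_n}\frac{B_k}{A_k},\qquad
V_n(x):=\frac1{|I_n|}\sum_{k\in I_n}\frac{(B_k-xA_k)^2}{A_k},
\end{equation}
with arbitrary values when a denominator vanishes. The variance estimators will require
\begin{equation}\label{eq:fourth}
\E\xi^4<\infty\qquad\text{and}\qquad\sup_{z\geq1}z^{-2}\,\E(\phi(z)-\varepsilon(z))^4<\infty.
\end{equation}

\subsection{Known control function}\label{sec:S1}

We say that $\xi$ has \textit{lattice size one} if the differences between points of its support have greatest common divisor one. Let $\Pi^{(k)}$ be a class of CBPs that share one control function, and whose offspring variables have lattice size one and $\E\xi^3<\infty$.

\begin{theorem}[{\cite[Theorem~3.4]{bhk}}]\label{thm:S1}
Suppose that $Z,X\in\Pi^{(k)}$ have $m_Z=m_X$, $\sigma_Z^2=\sigma_X^2$ and $\btheta_Z\neq\btheta_X$. Then $\btheta$ has no weakly consistent estimator.
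\end{theorem}

The two moments themselves can be estimated.

\begin{theorem}[{cf.\ \cite[Theorem~3.5]{bhk}}]\label{thm:C1}
Take $(A_k,B_k)=(\varepsilon(Z_{k-1}),Z_k)$ in \eqref{eq:estimators}, and put $W_n:=|I_n|^{-1}\sum_{k\in I_n}\nu^2(Z_{k-1})/\varepsilon(Z_{k-1})$. Then $\hat\mu_n$ is strongly consistent for $m$. Under \eqref{eq:fourth}, both $V_n(m)-m^2W_n$ and $V_n(\tilde\mu_n)-\tilde\mu_n^2W_n$ are strongly consistent for $\sigma^2$.
\end{theorem}

\subsection{Unknown control function}\label{sec:S2}

Following \cite{bhk}, call a control function \textit{linearly divisible} if $\phi(z)$ is distributed as a sum of $l(z)$ independent copies of a variable $\chi^{(z)}$, where $l(z)=\Theta(z)$. Let $\Pi^{(u)}$ be a class of CBPs in which each control function is linearly divisible with
\[
\iota(z):=\E(\phi(z)-\varepsilon(z))^3=O(z),
\]
and each offspring variable has lattice size one and $\E\xi^3<\infty$.

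\begin{theorem}[{\cite[Theorem~3.8]{bhk}}]\label{thm:S2}
Suppose that $Z,X\in\Pi^{(u)}$ have $\btheta_Z\neq\btheta_X$ and that, for some $r<1$,
\begin{align*}
|\E(Z_1\mid Z_0=z)-\E(X_1\mid X_0=z)|&=O(z^{r/2}),\\
|\V(Z_1\mid Z_0=z)-\V(X_1\mid X_0=z)|&=O(z^{r}).
\end{align*}
Then $\btheta$ has no weakly consistent estimator based on the population sizes.
\end{theorem}

When the one-step mean and variance are linear in $z$, their slopes can be estimated.

\begin{theorem}[{cf.\ \cite[Theorem~3.10]{bhk}}]\label{thm:C2}
Suppose that $\varepsilon(z)=\alpha z$ and $\nu^2(z)=\beta z$, and take $(A_k,B_k)=(Z_{k-1},Z_k)$. Then $\hat\mu_n$ is strongly consistent for $m\alpha$. Under \eqref{eq:fourth}, both $V_n(m\alpha)$ and $V_n(\tilde\mu_n)$ are strongly consistent for $\sigma^2\alpha+m^2\beta$.
\end{theorem}

\subsection{Observed progenitor numbers}\label{sec:S3}

Let $\Pi^{(p)}$ be a class like $\Pi^{(u)}$ in which, for each process, there are $\eta>0$ and numbers $x_z$ with
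\begin{equation}\label{eq:atoms}
\P(\chi^{(z)}=x_z)\geq\eta\quad\text{and}\quad\P(\chi^{(z)}=x_z+1)\geq\eta\qquad\text{for all }z\geq1.
\end{equation}
The definition in \cite{bhk} also asks that $\liminf_{z\to\infty}\nu^2(z)/z>0$, which we do not need to assume.

\begin{theorem}[{\cite[Theorem~3.12]{bhk}}]\label{thm:S3}
Suppose that $Z,X\in\Pi^{(p)}$ have $m_Z=m_X$, $\sigma_Z^2=\sigma_X^2$ and $\btheta_Z\neq\btheta_X$ and that, for some $r<1$,
\[
|\varepsilon_Z(z)-\varepsilon_X(z)|=O(z^{r/2})\qquad\text{and}\qquad|\nu_Z^2(z)-\nu_X^2(z)|=O(z^r).
\]
Then $\btheta$ has no weakly consistent estimator based on the population sizes and progenitor numbers.
\end{theorem}

In the linear case, the extra data separate the control function from the offspring distribution.

\begin{theorem}[{cf.\ \cite[Theorem~3.13]{bhk}}]\label{thm:C3}
Suppose that $\varepsilon(z)=\alpha z$ and $\nu^2(z)=\beta z$.
\begin{enumerate}
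\item[(i)] With $(A_k,B_k)=(Z_{k-1},\Phi_k)$, the estimator $\hat\mu_n$ is strongly consistent for $\alpha$. Under \eqref{eq:fourth}, both $V_n(\alpha)$ and $V_n(\tilde\mu_n)$ are strongly consistent for $\beta$.
\item[(ii)] With $(A_k,B_k)=(\Phi_k,Z_k)$, the estimator $\hat\mu_n$ is strongly consistent for $m$. Under \eqref{eq:fourth}, both $V_n(m)$ and $V_n(\tilde\mu_n)$ are strongly consistent for $\sigma^2$.
\end{enumerate}
\end{theorem}

\section{Concluding remarks}

Our one-step exponent $(1-r)/7$ is smaller than the exponents $1/2$ and $(1-r)/2$ reached in the intermediate lemmas of \cite{bhk}. The theorems contain no rate, so they are unaffected.

The proofs give slightly more than \cite{bhk} in three respects. First, Theorem~\ref{thm:S1} holds even when the progenitor numbers are observed. Second, the four estimators involving $V_n(\tilde\mu_n)$ are strongly consistent, where weak consistency was known.

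Third, the proof of Lemma~\ref{lem:compare} does not need the $\chi_j$ to have a common law: one replaces the power $(\E e^{w\chi})^l$ by a product. Theorem~\ref{thm:S2} therefore holds whenever each $\phi(z)$ is a sum of $O(z)$ independent non-negative terms with uniformly bounded third moments. An example is a binomial number of survivors plus an independent number of immigrants with a fixed law and finite third moment. This is a partial answer to the question in \cite[Section~4]{bhk} about relaxing linear divisibility. The other question raised there, about control variances that grow faster than linearly, is not addressed here.

\section{Proofs of the non-existence results}\label{sec:proofs}

\subsection{Proofs for Section~\ref{sec:frame}}

\begin{proof}[Proof of Proposition~\ref{prop:couple}]
(i) Given the past, draw the two $n$th observations from a maximal coupling of $P_{Z_{n-1}}$ and $Q_{X_{n-1}}$. Call generation $n$ \textit{good} if the observations agree and $Z_n\geq sZ_{n-1}$. By \eqref{eq:standing} and Chebyshev's inequality, $\P(Z_1<sz\mid Z_0=z)=O(1/z)$. Hence there is a constant $C$ such that, from a common large size $z$, the next generation fails to be good with probability at most $Cz^{-q}$.

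If the first $n$ generations are good, then $Z_n=X_n\geq s^nz_0$. Let $G$ be the event that all generations are good. Summing over the first failure gives, for large $z_0$,
\[
\P(G^c)\leq\sum_{n\geq0}C(s^nz_0)^{-q}=O(z_0^{-q}).
\]

(ii) Fix $z_0$ with $\P(G)>0$, and let $\kappa:=|\btheta_Z-\btheta_X|/3$. On $G$, both populations tend to infinity and any estimator takes the same value on the two trajectories. That value cannot be within $\kappa$ of both parameters, so for every $n$
\[
\P(G)\leq\P\big(|\hat\btheta_n(Z)-\btheta_Z|>\kappa,\ Z_k\to\infty\big)+\P\big(|\hat\btheta_n(X)-\btheta_X|>\kappa,\ X_k\to\infty\big).
\]
Thus \eqref{eq:weak} fails for $Z$ or for $X$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
Let $\psi$ and $\tilde\psi$ be the characteristic functions of $S_z$ and $\tilde S_z$. Put $\delta:=(1-r)/14\leq1/14$ and $T:=z^{-1/2+\delta}$. We take $z$ large, and all implied constants are independent of $z$ and $t$. By (R1), the quantities $\E N$, $\V(N)$ and $\V(S_z)=\E N\,\V(Y)+(\E Y)^2\V(N)$ are $O(z)$.

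\smallskip
\textit{Small $t$.} For complex $x$ with $\operatorname{Re}x\leq0$ we have $|e^x-1-x-x^2/2|\leq|x|^3/6$. Taking expectations and expanding the logarithm shows that, if $U\geq0$ and $\E U^3\leq C$, then
\begin{equation}\label{eq:taylor}
\E e^{wU}=\exp\big\{w\,\E U+\tfrac12w^2\V(U)+O(|w|^3)\big\}
\end{equation}
for all small $w$ with $\operatorname{Re}w\leq0$. The threshold and the implied constant depend only on $C$.

Let $|t|\leq T$. By \eqref{eq:taylor}, $\E e^{itY}=e^w$ with $w=it\,\E Y-\frac12t^2\V(Y)+O(|t|^3)$, and $\operatorname{Re}w\leq0$ because $|e^w|\leq1$. Conditioning on $N$ and applying \eqref{eq:taylor} to $\chi$ gives
\begin{align*}
\psi(t)=\E e^{wN}=(\E e^{w\chi})^l
&=\exp\big\{w\,\E N+\tfrac12w^2\V(N)+O(z|t|^3)\big\}\\
&=\exp\big\{it\,\E S_z-\tfrac12t^2\V(S_z)+O(z|t|^3)\big\}.
\end{align*}
The same expansion holds for $\tilde S_z$. Therefore $\tilde\psi(t)=\psi(t)e^{\Delta}$, where
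\[
\Delta=O(z^{r/2}T+z^rT^2+zT^3)=O(z^{-6\delta}+z^{-12\delta}+z^{3\delta-1/2})=O(z^{-4\delta}).
\]
Since $|\psi|\leq1$, it follows that $|\psi(t)-\tilde\psi(t)|=O(z^{-4\delta})$.

\smallskip
\textit{Large $t$.} Let $T<|t|\leq\pi$. By (R2) and Chebyshev's inequality,
\[
|\psi(t)|\leq\E e^{-cT^2N}\leq\P(N<cz/2)+e^{-c^2z^{2\delta}/2}=O(1/z),
\]
and likewise $|\tilde\psi(t)|=O(1/z)$.

\smallskip
\textit{Inversion.} Uniformly over integers $k$,
\[
|\P(S_z=k)-\P(\tilde S_z=k)|\leq\frac1{2\pi}\int_{-\pi}^{\pi}|\psi(t)-\tilde\psi(t)|\,dt
=O(Tz^{-4\delta}+z^{-1})=O(z^{-1/2-3\delta}).
\]
Use this for the integers within $z^{1/2+\delta}$ of $\E S_z$, and Chebyshev's inequality for the others:
\[
\sum_k\big(\P(S_z=k)-\P(\tilde S_z=k)\big)^+
\leq O(z^{1/2+\delta}z^{-1/2-3\delta})+\frac{\V(S_z)}{z^{1+2\delta}}=O(z^{-2\delta}).\qedhere
\]
\end{proof}

\subsection{Proofs for Sections~\ref{sec:S1}--\ref{sec:S3}}

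Increasing $r$ if necessary, we assume that $r\geq0$. Three observations show that the sums we need are regular. The first two use the identity
\[
D_Y(t):=1-|\E e^{itY}|^2=\E\big[1-\cos\big(t(Y-Y')\big)\big],
\]
where $Y'$ is an independent copy of $Y$. Condition (R2) holds as soon as $D_Y(t)\geq2ct^2$ on $[-\pi,\pi]$.

\begin{enumerate}
\item[(a)] \textit{If $\xi$ has lattice size one, it satisfies} (R2). Indeed, $D_\xi(t)/t^2$ is continuous and positive for $0<|t|\leq\pi$, and it tends to $\sigma^2>0$ as $t\to0$.

\item[(b)] \textit{Under \eqref{eq:atoms}, $\chi^{(z)}$ satisfies} (R2) \textit{uniformly in $z$.} Indeed, $D_{\chi^{(z)}}(t)\geq2\eta^2(1-\cos t)\geq4\eta^2t^2/\pi^2$ for $|t|\leq\pi$.

\item[(c)] \textit{In $\Pi^{(u)}$ and $\Pi^{(p)}$, we have $\chi^{(z)}\geq0$ and $\E(\chi^{(z)})^3=O(1)$.} If $\chi^{(z)}$ could be negative, so could $\phi(z)$. Means, variances and third central moments add over independent summands, so
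\[
\E(\chi^{(z)})^3=\frac{\iota(z)}{l(z)}+\frac{3\varepsilon(z)\nu^2(z)}{l(z)^2}+\frac{\varepsilon(z)^3}{l(z)^3}=O(1).
\]
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:S2}]
For either process, the size of the first generation from $z$ is regular. To see this, take $N=\phi(z)$, $\chi=\chi^{(z)}$ and $Y=\xi$, and use (a), (c) and $\varepsilon(z)\geq z/m$. Lemma~\ref{lem:compare} gives $\tv{P_z-Q_z}=O(z^{-(1-r)/7})$, and Proposition~\ref{prop:couple} applies.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:S1} and~\ref{thm:S3}]
In both cases we let the progenitor numbers be observed, which only enlarges the set of estimators. Let $\rho(u)$ be the total variation distance between a sum of $u$ independent copies of $\xi_Z$ and a sum of $u$ independent copies of $\xi_X$. These sums have equal means and variances. By (a), they are regular families indexed by $u$, with $\chi=1$ and $l=u$. Hence $\rho(u)=O(u^{-1/7})$ by Lemma~\ref{lem:compare}.

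Couple the progenitor numbers maximally, and then, given these, couple the offspring totals maximally. This yields
\[
\tv{P_z-Q_z}\leq\tv{\L(\phi_Z(z))-\L(\phi_X(z))}+\E\rho(\phi_Z(z)).
\]
By Chebyshev's inequality, $\phi_Z(z)\geq z/(2m_Z)$ with probability $1-O(1/z)$. The second term is therefore $O(z^{-1/7})$.

In Theorem~\ref{thm:S1} the first term is zero. In Theorem~\ref{thm:S3}, both control functions are regular by (b) and (c), with $\chi=1$, $l=l(z)$ and $Y=\chi^{(z)}$. The first term is then $O(z^{-(1-r)/7})$ by Lemma~\ref{lem:compare}. In either case Proposition~\ref{prop:couple} applies.
\end{proof}

\section{Proofs of the consistency results}\label{sec:consistency}

The coupling gives a pathwise form of geometric growth.

\begin{lemma}\label{lem:growth}
Let $1<s<\tau$. Almost surely on $\{Z_n\to\infty\}$, we have $Z_n\geq sZ_{n-1}$ for all large $n$.
\end{lemma}

\begin{proof}
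Apply Proposition~\ref{prop:couple}(i) with $X=Z$ and $q=1$. From any size at least $K$, the inequality ever fails with probability $O(1/K)$. By the strong Markov property at the first time that $Z_n\geq K$, the probability that $Z_n\to\infty$ and the inequality fails infinitely often is $O(1/K)$. Let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:C1}, \ref{thm:C2} and~\ref{thm:C3}]
We treat the four cases in the following table together.
\[
\begin{array}{l|cccc}
\text{Theorem}&A_k&B_k&\mu&v_k\text{ on }H_k\\ \hline
\text{\ref{thm:C1}}&\varepsilon(Z_{k-1})&Z_k&m&\sigma^2+m^2\nu^2(Z_{k-1})/\varepsilon(Z_{k-1})\\
\text{\ref{thm:C2}}&Z_{k-1}&Z_k&m\alpha&\sigma^2\alpha+m^2\beta\\
\text{\ref{thm:C3}(i)}&Z_{k-1}&\Phi_k&\alpha&\beta\\
\text{\ref{thm:C3}(ii)}&\Phi_k&Z_k&m&\sigma^2
\end{array}
\]
Let $\G_{k-1}$ be generated by the sequence $Z_0,\Phi_1,Z_1,\Phi_2,\dots$, stopped at $Z_{k-1}$ in the first three rows and at $\Phi_k$ in the last. Fix $M\geq1$ with $\varepsilon(z)\geq z/m$ for $z\geq M$, and put $H_k:=\{Z_{k-1}\geq M,\ A_k>0\}\in\G_{k-1}$. Define the $\G_k$-measurable residual
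\[
R_k:=\frac{B_k-\mu A_k}{\sqrt{A_k}}\ \text{ on }H_k,\qquad R_k:=0\ \text{ otherwise}.
\]
Then $v_k:=\E(R_k^2\mid\G_{k-1})$ is as tabulated on $H_k$ and is zero elsewhere, so it is bounded by a constant.

Under \eqref{eq:fourth}, $\E R_k^4$ is bounded as well. In the third row this is immediate. In the last row it holds because a sum of $u$ independent copies of $\xi-m$ has fourth moment at most $3u^2\,\E(\xi-m)^4$. In the first two rows, apply these two bounds to
\[
B_k-\mu A_k=(Z_k-m\Phi_k)+m\big(\Phi_k-\varepsilon(Z_{k-1})\big),
\]
and use $\E\phi(z)^2=O(z^2)$.

From now on, asymptotic statements hold almost surely on $\{Z_n\to\infty\}$, and implied constants may be random. Suppose that
\begin{equation}\label{eq:comparable}
A_k=\Theta(Z_{k-1}).
\end{equation}
Then $H_k$ occurs for all large $k$, so $|I_n|=n-O(1)$. By Lemma~\ref{lem:growth}, $A_k$ grows at least geometrically and $\sum_{k\leq n}A_k=O(A_n)$.

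\smallskip
\textit{Means.} Since $\E\sum_kR_k^2/k^2<\infty$, we have $R_k=o(k)$. Hence $\tilde\mu_k-\mu=R_k/\sqrt{A_k}\to0$, and averaging gives $\hat\mu_n\to\mu$.

Condition \eqref{eq:comparable} is clear in the first three rows. The conclusion $\tilde\mu_k\to\mu$ in the third row reads $\Phi_k/Z_{k-1}\to\alpha>0$, which is \eqref{eq:comparable} for the last row. So the argument applies to all four.

\smallskip
\textit{Variances.} Assume \eqref{eq:fourth}. The martingale $\sum_{k\leq n}(R_k^2-v_k)/k$ is bounded in $L^2$ and so converges. By Kronecker's lemma,
\[
V_n(\mu)=\frac1{|I_n|}\Big(\sum_{k\leq n}R_k^2+O(1)\Big)=\frac1n\sum_{k\leq n}v_k+o(1).
\]
In particular, $V_n(\mu)$ is bounded. The triangle inequality for the Euclidean norm gives, for large $n$,
\[
\Big(\sqrt{V_n(\tilde\mu_n)}-\sqrt{V_n(\mu)}\Big)^2
\leq\frac{(\tilde\mu_n-\mu)^2}{|I_n|}\sum_{k\leq n}A_k
=\frac{R_n^2}{|I_n|}\sum_{k\leq n}\frac{A_k}{A_n}=O(R_n^2/n).
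\]
This tends to zero because $\E\sum_nR_n^4/n^2<\infty$. Thus $V_n(\tilde\mu_n)-V_n(\mu)\to0$.

In the last three rows $v_k$ is eventually constant, which proves Theorems~\ref{thm:C2} and~\ref{thm:C3}. In the first row, $n^{-1}\sum_{k\leq n}v_k=\sigma^2+m^2W_n+o(1)$, where $W_n$ is bounded and $\tilde\mu_n\to m$. This proves Theorem~\ref{thm:C1}.
\end{proof}

\end{document}
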